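# The entropy of the random walk range: sharp asymptotics, a Shannon theorem and a universal limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_n$ be the set of vertices visited by a simple random walk in $n$ steps, and let $I_n$ be minus the logarithm of the probability of the observed set. On $\mathbb Z^2$, and on every vertex-transitive graph of quadratic growth, we prove that the entropy of $R_n$ is asymptotic to $hn/\log^2n$ and that $I_n$ has the same asymptotics almost surely. We also identify the fluctuations of $I_n$. They have order $n/\log^3n$ and are given by the renormalized self-intersection local time of planar Brownian motion. On transitive graphs of at least quartic growth we prove a nondegenerate central limit theorem. In particular, Shannon's theorem holds for the range on every transitive graph of superlinear growth, which answers a question of Windisch for these graphs.

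## 1. Introduction

Let $G=(V,E)$ be an infinite, connected, locally finite, vertex-transitive graph, with distance $d$ and balls $B(x,r)$. Let $(X_t)$ be simple random walk started at $o$. Put
$$R_n=\{X_0,\dots,X_n\},\qquad \mathfrak p_n(A)=P(R_n=A),\qquad I_n=-\log\mathfrak p_n(R_n),\qquad H_n=EI_n .$$
Thus $H_n$ is the entropy of the range. By theorems of Gromov and Trofimov, either $|B(o,r)|\asymp r^k$ for an integer $k$, or $|B(o,r)|$ grows faster than every polynomial. The walk is recurrent exactly when the growth is linear or quadratic [Wo, §5].

### Previous results

Benjamini, Kozma, Yadin and Yehudayoff [BKYY] proved that $H_n\asymp n/\log^2n$ on $\mathbb Z^2$ and that $H_n\asymp n$ on $\mathbb Z^k$ for $k\ge3$. Windisch [Wi] proved that $H_n\asymp n$ on transient transitive graphs and that $H_n=o(E|R_n|)$ on recurrent ones. He closed by asking for more precise estimates, and for an analogue of Shannon's theorem on the almost sure behaviour of $I_n$.

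Chen, Xie and Zhao [CXZ] showed, using Kingman's theorem, that on groups $I_n/n$ converges almost surely to a constant. This answers the question for transient Cayley graphs. For recurrent walks the constant is $0$. To my knowledge, on $\mathbb Z^2$ it was not known that $H_n\log^2n/n$ converges, nor that $I_n/H_n\to1$, and no limit law for $I_n$ was known on $\mathbb Z^k$ for any $k\ge2$.

Much more is known about functionals that count sites. In the plane there are limit laws for $|R_n|$ [LG1] and for the number of points of given multiplicity [Ha]. The size of the boundary of the range is studied in [Ok, DGK, AS]. Unlike these, $I_n$ is defined through a sum over all trajectories with a given range.

### New results

Let $W$ be standard planar Brownian motion. Let $\varphi$ be a smooth even probability density supported in the unit disc, and put $\varphi_\varepsilon=\varepsilon^{-2}\varphi(\cdot/\varepsilon)$. Write $\langle Z\rangle=Z-EZ$. Varadhan's renormalized self-intersection local time is the $L^2$ limit
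$$\gamma=\lim_{\varepsilon\to0}\Big\langle\iint_{0\le s<t\le1}\varphi_\varepsilon(W_s-W_t)\,ds\,dt\Big\rangle .$$

**Theorem 1.** *Let $G$ be transitive of quadratic growth, for example $\mathbb Z^2$. There is $h=h(G)\in(0,\infty)$ such that the following hold.*

*(a)* $\displaystyle H_n=\frac{n}{\log^2n}\Big(h+O\Big(\frac{(\log\log n)^4}{\log n}\Big)\Big).$

*(b) For every $\varepsilon>0$, almost surely* $\displaystyle I_n=\frac{hn}{\log^2n}+O\Big(\frac n{\log^{3-\varepsilon}n}\Big).$

*(c) In distribution, and with convergence of all moments,*
$$\log n\,\Big(\frac{I_n}{H_n}-1,\ \frac{|R_n|}{E|R_n|}-1\Big)\Longrightarrow(-4\pi\gamma,\,-2\pi\gamma).$$

The limit in (c) does not depend on the graph. Its second coordinate, on $\mathbb Z^2$, is Le Gall's theorem. The joint convergence shows that the number of points of $R_n$ determines the leading fluctuation of its log-probability.

**Theorem 2.** *Let $G$ be transitive and transient.*

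*(a) There is $h>0$ such that $H_n/n\to h$ and $I_n/n\to h$ almost surely.*

*(b) If $|B(o,r)|\ge cr^4$ for all $r$, then $(I_n-hn)/\sqrt n\Rightarrow N(0,\sigma^2)$ for some $\sigma\in(0,\infty)$.*

Part (a) combines the argument of [CXZ] with [Wi]. Part (b) is new.

**Corollary 3.** *On every transitive graph of superlinear growth, $I_n/H_n\to1$ almost surely.*

We do not treat linear growth, or the limit law for cubic growth. Section 8 settles a second question from [Wi], by removing the growth hypothesis from his theorem on uniformly recurrent graphs.

### Method

The main step is Proposition 4. Up to an error $O(n\log n/L)$, the information $I_n$ is a sum of bounded functions of the patterns of $R_n$ in balls of radius $L$, and these functions do not depend on $n$. We take $L$ to be a power of $\log n$. One value of $L$ then serves a long interval of values of $n$, and the overlap of these intervals forces $H_n\log^2n/n$ to converge. For the fluctuations we use Le Gall's dyadic decomposition [LG1], with estimates that are uniform in the growing radius $L$.

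Constants $c,C$ depend only on $G$ unless indicated, and $\|\cdot\|_p$ is the $L^p$ norm. In Sections 2–6, $G$ has quadratic growth, $n$ and $L$ are large integers, and
$$\ell=\log n,\qquad\lambda=\log L .$$

## 2. Preliminaries

### Periodicity and hitting estimates

Seifter and Trofimov [ST] proved that the automorphism group of a transitive graph of quadratic growth contains a subgroup $\Lambda\cong\mathbb Z^2$ with finitely many orbits. The action of $\Lambda$ is free. Indeed, an element fixing a vertex fixes its orbit pointwise, so it preserves each of a family of balls of bounded size covering $V$, and hence has finite order. Let $F$ be a set of orbit representatives.

We use the standard theory of walks on periodic graphs (see [KS, Na]). There is a map $x\mapsto\bar x\in\mathbb R^2$, under which $\Lambda$ acts as a lattice of translations, such that $\bar X_t$ is a martingale and $\bar X_{\lfloor nt\rfloor}/\sqrt n\Rightarrow W_t$. We have $1+|\bar x-\bar y|\asymp1+d(x,y)$. Let $\kappa/2\pi$ be the number of vertices per unit area. On $\mathbb Z^2$, $\bar x=\sqrt2x$ and $\kappa=\pi$.

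Let $p_t$ be the heat kernel. The local limit theorem says that, uniformly in $x,y$ and $t\ge1$,
$$q_t(x,y):=\frac{p_t(x,y)+p_{t+1}(x,y)}2=\frac1{\kappa t}e^{-|\bar x-\bar y|^2/2t}+O(t^{-3/2}).\tag{1}$$
This is the usual Fourier computation. The transition operator becomes a Hermitian matrix $P_\xi$, which has eigenvalue $1$ only at $\xi=0$. Near $0$ its top eigenvalue is simple and equals $1-|\xi|^2/2+O(|\xi|^3)$. Eigenvalues near $-1$ contribute $O(t^{-2})$, because of the factor $1+P_\xi$.

In particular $p_t\le C/(1+t)$. Put $g_s=\sum_{t\le s}p_t$ and $\mathcal E(z)=\int_z^\infty e^{-v}\,dv/v$. Summing (1), and using $p_t(x,y)=0$ for $t<d(x,y)$, gives
$$g_s(x,y)=\kappa^{-1}\log^+\frac{s}{(1+d(x,y))^2}+O(1),\tag{2}$$
$$g_s(x,y)=\kappa^{-1}\mathcal E\big(|\bar x-\bar y|^2/2s\big)+o(1)\quad\text{as }d(x,y)\to\infty,\text{ uniformly in }s.\tag{3}$$

Let $\tau$ denote first entrance times, and put $w_m(x,y)=1+\log^+\big(\sqrt m/(1+d(x,y))\big)$. For $m\ge2$,
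$$P_x(\tau_y>m)\le C\,\frac{\log(2+d(x,y))}{\log m},\tag{4}$$
$$P_x(\tau_{B(y,r)}\le m)\le C\,\frac{w_m(x,y)}{\log m}\qquad(0\le r\le m^{1/4}).\tag{5}$$
Also, for fixed $\delta>0$, uniformly in $s\le n$ and $|\bar x-\bar y|\ge\delta\sqrt n$,
$$\ell\,P_x(\tau_y\le s)=\mathcal E\big(|\bar x-\bar y|^2/2s\big)+o(1).\tag{6}$$
To see this, use the inequalities
$$g_s(x,y)/g_s(y,y)\le P_x(\tau_y\le s)\le g_{s+k}(x,y)/g_k(y,y).$$
The first gives (4). Both together, with $g_s(y,y)\le g_n(y,y)$ and $k=\lceil n/\ell\rceil$, give (6). Finally, (5) follows from $g_{2m}(x,y)\ge P_x(\tau_{B(y,r)}\le m)\min_{z\in B(y,r)}g_m(z,y)$.

### Three general tools

*Independence.* Automorphism-invariant functions of segments of the walk with no step in common are independent. Each has the law of the same function of an initial segment. This follows from transitivity and the Markov property.

*Rerooting.* Every $\Lambda$-invariant kernel $k\ge0$ satisfies $\sum_{x\in F,\,y\in V}k(x,y)=\sum_{y\in F,\,x\in V}k(x,y)$. Hence, for every automorphism-invariant function $u(A,y)\ge0$,
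$$\sum_yE_o\,u(R_n,y)=\sum_xE_x\,u(R_n,o).\tag{7}$$
Similarly, by reversibility, every $\Lambda$-invariant function $\Psi\ge0$ of two paths satisfies
$$E\,\Psi\big((X_{m-t})_{t\le m},(X_{m+t})_{t\le m'}\big)\le\sum_{x\in F}(E_x\otimes E_x)\,\Psi(X,X').\tag{8}$$
So moment bounds for two independent walks from a common vertex transfer to two consecutive segments of one walk.

*Kac's inequality.* Let $Z=\sum_yv(y)\mathbf 1\{\tau_{S_y}\le m\}$ for some sets $S_y$, or let $Z=\sum_{t\le m}v(X_t)$, where $v\ge0$. Ordering the times and using the strong Markov property gives, for integers $p\ge1$,
$$EZ^p\le p!\,EZ\,\big(\sup_xE_xZ\big)^{p-1}.\tag{9}$$

## 3. The information is local

An *$L$-density* is an automorphism-invariant function $u(A,y)\in[0,3]$, of a finite set $A$ and a vertex $y$, such that:

- it depends on $A$ only through $A\cap B(y,L)$, and vanishes when this set is empty;
- it is subadditive, that is, $u(A\cup A',y)\le u(A,y)+u(A',y)$.

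It is a *boundary $L$-density* if it also vanishes when $A\supseteq B(y,L)$. We write $u(A)=\sum_yu(A,y)$.

**Proposition 4.** *For every large $L$ there is a boundary $L$-density $f_L$ such that, for all $n\ge L$ and $t\ge0$,*
$$P\Big(|I_n-f_L(R_n)|>C\,\frac{n\log n}L+t\Big)\le2e^{-t}.$$

*Proof.* **Step 1: a cost for subsets of a cell.** We use the mixture construction of universal coding. Let $Q\subset V$ be finite and nonempty. An *itinerary* in $Q$ is a nonempty finite sequence $\omega=((a_i,b_i,t_i))_i$ such that, for each $i$, some path of length $t_i\ge0$ joins $a_i$ to $b_i$ inside $Q$. Choose such paths uniformly and independently, and let $\mu_\omega$ be the law of the union of their ranges. The weights
$$\mathrm{wt}(\omega)=\prod_i\frac1{2|Q|^2(t_i+1)(t_i+2)}$$
have sum at most $1$. For nonempty $A\subseteq Q$ put
$$m_Q(A)=\tfrac14\Big(2^{-|Q|}+\sum_\omega\mathrm{wt}(\omega)\mu_\omega(A)\Big),$$
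so that $\sum_Am_Q(A)\le\frac12$. Set $\phi_Q(\emptyset)=\phi_Q(Q)=0$. For all other $A\subset Q$ set
$$\phi_Q(A)=\min\Big\{-\sum_{i=1}^k\log m_Q(A_i):\ k\ge1,\ A=A_1\cup\dots\cup A_k,\ A_i\ne\emptyset\Big\}.$$
The function $\phi_Q$ is subadditive under unions. Indeed, if $A\cup A'\ne Q$ then neither set equals $Q$, and representations can be concatenated. Moreover,
$$0\le\phi_Q\le3|Q|,\qquad\sum_{A\subseteq Q}e^{-\phi_Q(A)}\le2+\sum_{k\ge1}2^{-k}=3.$$

**Step 2: comparison for a fixed partition.** Let $\mathcal P$ be a partition of $V$ into cells of diameter at most $L$, and put $\Phi_{\mathcal P}(A)=\sum_{Q\in\mathcal P}\phi_Q(A\cap Q)$. The path up to time $n$ splits into $N$ maximal sojourns in cells. Let $S$ list, in order, the first vertex, last vertex and duration of each sojourn. It determines an itinerary $\omega_Q$ in each visited cell.

All paths of length $n$ are equally likely. So, given $S$, the sojourns are independent and uniform. Hence minus the log of the conditional probability, given $S$, of the observed range is
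$$I^S=-\sum_{Q\text{ visited}}\log\mu_{\omega_Q}(R_n\cap Q).$$
Since $\phi_Q\le-\log\big(\frac14\mathrm{wt}(\omega_Q)\mu_{\omega_Q}\big)$, we have $\Phi_{\mathcal P}(R_n)\le I^S+CN\log n$. Also $E[e^{I^S-I_n}\mid S]\le\sum_A\mathfrak p_n(A)=1$. Therefore
$$E\exp\big(\Phi_{\mathcal P}(R_n)-I_n-CN\log n\big)\le1.$$

Conversely, let $k(A)$ be the number of cells meeting $A$. Then $k(R_n)\le N$, so for $C$ large enough
$$E\exp\big(I_n-\Phi_{\mathcal P}(R_n)-CN\log n\big)\le\sum_{\emptyset\ne A\subseteq B(o,n)}e^{-\Phi_{\mathcal P}(A)}n^{-Ck(A)}\le\sum_{k\ge1}\big(3|B(o,n)|n^{-C}\big)^k\le1.$$

**Step 3: averaging over partitions.** We use the random partition of [CKR]. By quadratic growth and the pigeonhole principle, some integer $r\in[L/4,L/2]$ satisfies $|B(o,r+1)|\le(1+C/L)|B(o,r)|$. Give the vertices independent uniform labels, and map each $x$ to the vertex of least label in $B(x,r)$. The fibres form a random partition $\mathcal P$ with invariant law, and its cells have diameter at most $L$. Neighbours $x,y$ are separated with probability at most
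$$|B(x,r)\triangle B(y,r)|\,/\,|B(o,r)|\le C/L.$$
Thus $E_{\mathcal P}N\le Cn/L$ for every fixed path.

Let $Q(y)$ be the cell of $y$, and define
$$f_L(A,y)=E_{\mathcal P}\big[\phi_{Q(y)}(A\cap Q(y))\,/\,|Q(y)|\big].$$
This is a boundary $L$-density, and $f_L(A)=E_{\mathcal P}\Phi_{\mathcal P}(A)$. By Step 2 and Jensen's inequality,
$$E\exp\big(\pm(I_n-f_L(R_n))-Cn\log n/L\big)\le1.$$
Markov's inequality finishes the proof. ∎

## 4. The sharp constant

For a finite set $B$ and $a\in B$, put $e_i(a)=P_a(X_1,\dots,X_i\notin B)$ and $|e_i|=\sum_{a\in B}e_i(a)$. Note that $e_i(a)$ is nonincreasing in $i$.

**Lemma 5.** *Let $\emptyset\ne B\subseteq B(o,L)$. There is a probability vector $\mu$ on $B$ such that, for all $i\ge L^{50}$,*
$$\log i-2\lambda-C\le\frac\kappa{|e_i|}\le\log i+2\lambda+\log\log i+C,\qquad\sum_{a\in B}\Big|\frac{e_i(a)}{|e_i|}-\mu(a)\Big|\le\frac C{L^2}.$$

*Proof.* Decomposing at the last visit to $B$ gives, for all $i\ge0$ and $a\in B$,
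$$1=\sum_{t=0}^i\sum_{b\in B}p_t(a,b)\,e_{i-t}(b).\tag{10}$$
Hence $1\ge|e_i|\min_bg_i(a,b)$. Next apply (10) at time $i+s$, with $s=\lceil i|B|\log i\rceil$, and split the sum at $t=s$. This gives $1\le|e_i|\,g_s(o,o)+C/\log i$. The first assertion now follows from (2). In particular $|e_i|\asymp1/\log i$.

Averaging (10) at times $i$ and $i+1$ gives
$$1=\tfrac12e_{i+1}(a)+\sum_{t=0}^i\sum_{b\in B}q_t(a,b)\,e_{i-t}(b).\tag{11}$$
By (1), $|q_t(a,b)-q_t(o,o)|\le CL^2(1+t)^{-3/2}$ on $B\times B$. So we may define
$$\Gamma(a,b)=\tfrac12\mathbf 1_{a=b}+\sum_{t\ge0}\big(q_t(a,b)-q_t(o,o)\big).$$
Subtract from (11) the quantity $\sum_{t\le i}q_t(o,o)|e_{i-t}|$, which does not depend on $a$. For $|t|\le\sqrt i$ the heat kernel bound gives $|e_{i-t}(b)-e_i(b)|\le CL^2i^{-1/2}$. The terms with $t>\sqrt i$ contribute $O(L^4i^{-1/4})$. So $\Gamma e_i$ is constant on $B$ up to $O(L^6i^{-1/4})$. Put $\mu_i=e_i/|e_i|$. For $i\ge L^{50}$, the vector $\Gamma\mu_i$ is therefore constant up to $O(L^{-4})$.

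Let $\mu=\mu_{L^{50}}$ and $\zeta=\mu_i-\mu$, which has sum zero. If $P$ is the transition operator, then $\sum_{t<2T}q_t=\frac12(1+P)^2\sum_{s<T}P^{2s}$ is positive semidefinite. Thus $\zeta\cdot\Gamma\zeta\ge\frac12\sum_a\zeta(a)^2$. By Cauchy–Schwarz,
$$\Big(\sum_a|\zeta(a)|\Big)^2\le2|B|\,\zeta\cdot\Gamma\zeta\le CL^{-2}\sum_a|\zeta(a)|.\qquad∎$$

Taking $B=\{o\}$, and using (7) and time reversal, we obtain
$$E|R_n|=\sum_{i\le n}e_i(o)\sim\kappa n/\ell.\tag{12}$$

The next lemma is a variant of the covering estimate in [BKYY].

**Lemma 6.** *Let $B=B(o,L)$, $a,b\in B$ and $m\ge2$. Then*

1. $\sum_{j\ge0}P_a(X_j=b,\ B\not\subseteq R_j)\le C\lambda^2$;
2. $P_a(B\not\subseteq R_m)\le C\lambda^2/\log m$;
3. $\sum_{j\ge m}P_a(X_j=b,\ B\not\subseteq R_j)\le C\lambda^4/\log m$.

*Proof.* By (4), a fixed power $T$ of $L$ satisfies $P_x(\tau_y>T)\le\frac12$ for all $x,y\in B$. Split time into *trials* and *gaps*. A trial starts in $B$ and lasts $T$ steps. It is followed by a gap, possibly of length zero, which lasts until the walk is in $B$ again. The first $k$ trials fail to cover $B$ with probability at most $\theta_k=\min(1,|B|2^{-k})$, and $\sum_{k\ge0}\theta_k\le C\lambda$.

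All visits to $b$ occur in trials. Given the past, each trial contains on average at most $g_T(o,o)\le C\lambda$ of them. This proves 1.

For 2 we may assume $T\le\sqrt m$, since otherwise the bound is trivial. By (4), each gap exceeds $\sqrt m$ with conditional probability at most $C\lambda/\log m$. If $B\not\subseteq R_m$, then either such a gap begins before $B$ is covered, or the first $\lfloor\sqrt m/2\rfloor$ trials fail to cover $B$. The total probability is at most $C\lambda^2/\log m+\theta_{\lfloor\sqrt m/2\rfloor}$, which proves 2.

Part 3 follows from 1 and 2 by the strong Markov property at the first visit to $B$ at or after time $m$. ∎

Say that $L$ is *adapted* to $n$ if $\ell^5\le L\le\ell^{20}$. In that case $\lambda\asymp\log\ell$ and $L^{50}\le\sqrt n$.

**Proposition 7.** *For every boundary $L$-density $u$ there is $c(u)\in[0,C\lambda^2]$ such that, whenever $L$ is adapted to $n$,*
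$$E\,u(R_n)=\frac n{\ell^2}\Big(c(u)+O\Big(\frac{\lambda^4}\ell\Big)\Big).$$
*The implied constant does not depend on $u$, $L$ or $n$.*

*Proof.* Let $B=B(o,L)$ and $U_j(a,b)=E_a[u(R_j,o);X_j=b]$. Apply (7), cut the path at its first and last visits to $B$, and reverse the initial part. This gives
$$E\,u(R_n)=\sum_{i+j+k=n}\ \sum_{a,b\in B}e_i(a)\,U_j(a,b)\,e_k(b).\tag{13}$$
By Lemma 6, $\sum_jU_j(a,b)\le C\lambda^2$ and $\sum_{j\ge\sqrt n}U_j(a,b)\le C\lambda^4/\ell$.

The terms with $\min(i,k)<\sqrt n$ contribute at most $C\sqrt n\,|B|^2\lambda^2$, which is negligible. In all other terms, $e_i$ and $e_k$ are bounded pointwise by $e_{\lceil\sqrt n\rceil}$, which has total mass at most $C/\ell$. Among these, the terms with $\min(i,k)<n/\ell$ contribute at most $Cn\lambda^2/\ell^3$. Those with $j\ge\sqrt n$ contribute at most $Cn\lambda^4/\ell^3$.

Apply Lemma 5 at $i=\lceil n/\ell\rceil$ and at $i=n$, and use monotonicity in between. We get a single vector $r$, of total mass at most $C\lambda/\ell^2$, such that
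$$|e_i(a)-\kappa\mu(a)/\ell|\le r(a)\qquad(n/\ell\le i\le n).$$
So in the remaining terms we may replace $e_i$ and $e_k$ by $\kappa\mu/\ell$, at total cost $Cn\lambda^3/\ell^3$. For each $j<\sqrt n$ there remain $n(1+O(1/\ell))$ pairs $(i,k)$. The claim follows with
$$c(u)=\kappa^2\sum_{j\ge0}\sum_{a,b\in B}\mu(a)U_j(a,b)\mu(b).\qquad∎$$

**Proof of Theorem 1(a).** Put $h_L=c(f_L)$. By Propositions 4 and 7, if $L$ is adapted to $n$ then
$$H_n\ell^2/n=h_L+O(\lambda^4/\ell).$$
Given $L$, choose $n$ with $\frac12L^{1/5}\le\ell\le L^{1/5}$. Both $L$ and $2L$ are adapted to $n$, so $|h_{2L}-h_L|\le C\lambda^4L^{-1/5}$. Hence $h_L$ converges along powers of two to a finite limit $h$, with $|h_L-h|\le C\lambda^4L^{-1/5}$. Consequently, for every power of two $L$ adapted to $n$,
$$\text{both }H_n\text{ and }Ef_L(R_n)\text{ equal }\ \frac n{\ell^2}\Big(h+O\Big(\frac{(\log\ell)^4}\ell\Big)\Big).\tag{14}$$

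It remains to show $h>0$. Let $\partial R_n$ be the set of points of $R_n$ with a neighbour outside $R_n$. By [Wi, Corollary 3.2], which follows [BKYY], $H_n\ge c(E|\partial R_n|-1)$. Take $B=\{o,y\}$ with $y\sim o$. Use (7), decompose as in (13), and keep only the terms with $j=0$. By Lemma 5,
$$E|\partial R_n|\ge c\sum_xP_x(|R_n\cap B|=1)\ge cn\big(e_n(o)^2+e_n(y)^2\big)\ge cn/\ell^2.\qquad∎$$

## 5. Concentration

From now until the end of Section 6, $L$ is a power of two with $\ell^{10}/4\le L\le\ell^{10}$. It is adapted to every $m\in[n^{1/20},n]$. We use three $L$-densities $u$, each with an associated rate $\rho_u$:
$$\begin{aligned}
f&=f_L,&\rho_f&=h/\ell^2,\\
\iota(A,y)&=\mathbf 1\{y\in A\},&\rho_\iota&=\kappa/\ell,\\
\beta(A,y)&=\mathbf 1\{\emptyset\ne A\cap B(y,L)\ne B(y,L)\},\qquad&\rho_\beta&=\lambda^2/\ell^2.
\end{aligned}$$
By (12), (14) and Proposition 7, each satisfies $Eu(R_m)\le Cm\rho_u$ for $n^{1/20}\le m\le n$.

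In the next two lemmas all walk lengths lie in $[n/\ell^6,n]$, and the estimates are uniform in this range. For a function $v$ on $V$, write $v(S)=\sum_{y\in S}v(y)$. Call a random function $v\ge0$ *diffuse* if, for all $p\ge2$ and $r\ge1$,
$$\|v(V)\|_p\le C_p,\qquad\Big\|\sup_xv(B(x,r))\Big\|_p\le C_p\big(r/\sqrt m\big)^{1/2}.$$
Summing over dyadic radii shows that a diffuse function satisfies, for $m^{-1/2}\le\delta\le1$,
$$\Big\|\sup_x\sum_yv(y)w_m(x,y)^2\Big\|_p\le C_p,\qquad\Big\|\sup_x\sum_{y\in B(x,\delta\sqrt m)}v(y)w_m(x,y)\Big\|_p\le C_p\delta^{1/4}.\tag{15}$$

**Lemma 8.** *The occupation measure $\chi(y)=m^{-1}\#\{t\le m:X_t=y\}$ is diffuse. So is $\hat u=u(R_m,\cdot)/(m\rho_u)$, for $u\in\{f,\iota,\beta\}$.*

*Proof.* We may take $p$ to be an integer and $r\le\sqrt m$. The quantity $\sup_x(m\chi(B(x,r)))^p$ is at most $p!$ times the number of tuples $t_1\le\dots\le t_p\le m$ with $d(X_{t_i},X_{t_{i+1}})\le2r$ for all $i$. Its expectation is at most
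$$p!\,(m+1)\Big(\sum_{t\le m}\min\Big(1,\frac{Cr^2}{1+t}\Big)\Big)^{p-1}\le C_p\,m\,(r\sqrt m)^{p-1}.$$
So $\chi$ is diffuse.

For $r<m^{9/20}$, the trivial bound $\hat u(B(x,r))\le Cr^2/(m\rho_u)$ suffices. For larger $r$, and for the total mass, let $k=\lceil m^{1/10}\rceil$. Cut $[0,m]$ into blocks of length $k^4$ and a shorter remainder. Cut each block into $k^3$ pieces of length $k$.

The values of $u$ on the ranges of the pieces are independent, are bounded by $CkL^2$, and have mean at most $Ck\rho_u$. By subadditivity and Hoeffding's inequality, outside an event of probability at most $e^{-m^{1/4}}$, the range of every block has $u$-value at most $Ck^4\rho_u$. The exceptional event is negligible, because $\hat u(V)\le CL^2/\rho_u$ always.

The remainder contributes at most $Ck^4L^2/(m\rho_u)\le m^{-1/2}$ to $\hat u$. If $r\ge m^{9/20}$, every block that contributes to $B(x,r)$ lies inside $B(x,2r)$. So, off the exceptional event,
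$$\hat u(V)\le C,\qquad\hat u(B(x,r))\le C\chi(B(x,2r))+m^{-1/2}.\qquad∎$$

Let $X,X'$ be independent walks from an arbitrary common vertex $o$. Let their lengths be $m,m'$, with $|m-m'|\le1$, and let their ranges be $R,R'$. Define
$$D_u=u(R)+u(R')-u(R\cup R'),\qquad Z_u=\sum_{y\in R'}u(R,y),\qquad Z_u'=\sum_{y\in R}u(R',y).$$
We call $D_u$ the *defect*. Clearly $D_\iota=Z_\iota=|R\cap R'|$. The next lemma shows that the defect of $f$ comes from each range erasing boundary of the other. Its two terms explain the factor of two in Theorem 1(c).

**Lemma 9.** *For every $p\ge2$ and $u\in\{f,\iota\}$,*
$$\|Z_u\|_p\le C_p\,m\rho_u/\ell,\qquad\|D_f-Z_f-Z_f'\|_p=o(m/\ell^3).$$

*Proof.* Condition on $X$ and apply (9) and (5) to $X'$. Then apply Lemma 8 and (15). For each $u\in\{f,\iota,\beta\}$ this gives
$$\Big\|\sum_yu(R,y)\,\mathbf 1\{R'\cap B(y,L)\ne\emptyset\}\Big\|_p\le C_p\,m\rho_u/\ell,\tag{16}$$
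which implies the first claim.

If $R$ or $R'$ either misses $B(y,L)$ or contains it, then
$$f(R,y)+f(R',y)-f(R\cup R',y)=f(R,y)\mathbf 1_{R'}(y)+f(R',y)\mathbf 1_R(y).$$
Therefore $|D_f-Z_f-Z_f'|\le CY$, where $Y=\sum_y\beta(R,y)\beta(R',y)$. By (16), $\|Y\|_{2p}\le C_pm\lambda^2/\ell^3$.

Suppose $\beta(R',y)=1$. Then $X'$ either visits $B(y,L)$ during its last $\lceil\sqrt m\rceil$ steps, or enters it earlier and fails to cover it in the following $\lceil\sqrt m\rceil$ steps. By (5) and Lemma 6,
$$E\beta(R',y)\le CL^2/\sqrt m+C\lambda^2w_m(o,y)/\ell^2.$$
With (15) this yields $EY\le Cm\lambda^4/\ell^4$. Interpolating between $L^1$ and $L^{2p}$ gains a positive power of $1/\ell$, which beats every power of $\lambda$. So $\|Y\|_p=o(m/\ell^3)$. ∎

Now let $n/\ell\le m\le n$ and $u\in\{f,\iota\}$. For $1\le j\le2^k$, let $R^{k,j}$ be the range of the walk on the interval $[\lfloor(j-1)m2^{-k}\rfloor,\lfloor jm2^{-k}\rfloor]$. Put
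$$D_u^{k,j}=u(R^{k+1,2j-1})+u(R^{k+1,2j})-u(R^{k,j}).$$
With $K_*=\lceil4\log_2\ell\rceil$, telescoping gives
$$u(R_m)=\sum_ju(R^{K_*,j})-\sum_{k<K_*}\sum_jD_u^{k,j}.$$
Each sum over $j$ has independent terms. By Lemma 9 and (8), $\|D_u^{k,j}\|_p\le C_p2^{-k}m\rho_u/\ell$. By Lemma 8, $\|u(R^{K_*,j})\|_p\le C_p2^{-K_*}m\rho_u$. The Marcinkiewicz–Zygmund inequality now gives, for $0\le K\le K_*$,
$$\frac\ell{m\rho_u}\Big\|\langle u(R_m)\rangle+\sum_{k<K}\sum_j\langle D_u^{k,j}\rangle\Big\|_p\le C_p\big(2^{-K/2}+1/\ell\big).\tag{17}$$
In particular, taking $K=0$,
$$\|\langle u(R_m)\rangle\|_p\le C_p\,m\rho_u/\ell.\tag{18}$$

**Proof of Theorem 1(b).** For all $n\in[2^k,2^{k+1}]$ use the same $L$, namely the largest power of two not exceeding $(k\log2)^{10}$. By (18),
$$P\big(|\langle f(R_n)\rangle|>n\ell^{-3+\varepsilon}\big)\le C_p\,k^{-\varepsilon p}.$$
Apply this on a grid of spacing $\lfloor2^k/k^{24}\rfloor$, which has $O(k^{24})$ points, and take $p>26/\varepsilon$. By Borel–Cantelli and (14), almost surely
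$$f(R_n)=hn/\ell^2+O(n\ell^{-3+\varepsilon})$$
at the grid points.

One step of the walk changes $f(R_n)$ by at most $CL^2\le Ck^{20}$. So between consecutive grid points it changes by $O(n/\ell^4)$. Finally, Proposition 4 with $t=\sqrt n$ and Borel–Cantelli give $I_n-f(R_n)=O(n/\ell^9)$ almost surely. ∎

## 6. The limit law

In the two lemmas of this section, $u\in\{f,\iota\}$ and $m/n$ tends to a constant in $(0,1]$, on which other constants may depend. We write $w=w_m$. Let $\mathcal L$ be the set of functions $\psi:V\to[-1,1]$ with $|\psi(x)-\psi(y)|\le d(x,y)/\sqrt n$.

**Lemma 10.** *As $n\to\infty$,*
$$\sup_{\psi\in\mathcal L}\Big|\frac1{n\rho_u}\sum_y\psi(y)\,u(R_m,y)-\frac1n\sum_{t\le m}\psi(X_t)\Big|\longrightarrow0\quad\text{in }L^2.$$

*Proof.* The supremum is bounded in $L^4$ by Lemma 8, so convergence in $L^1$ suffices. Fix $M$. Split the walk into $M$ pieces with lengths $m_j\sim m/M$, ranges $R^j$ and starting points $x_j$.

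The function $\sum_ju(R^j,\cdot)-u(R_m,\cdot)$ is nonnegative. By (12) and (14), its expected total mass is $o(n\rho_u)$. So we may treat the pieces separately.

In the $j$th piece, replace $\psi(y)$ and $\psi(X_t)$ by $\psi(x_j)$. By Doob's inequality for $\bar X$, the diameter of $R^j$ has $L^2$ norm at most $C\sqrt{n/M}$. By Cauchy–Schwarz and Lemma 8, the supremum over $\psi$ of the total error has expectation at most $CM^{-1/2}+o(1)$.

What remains is at most $\sum_j|u(R^j)/(n\rho_u)-m_j/n|+o(1)$. This tends to $0$ in $L^1$ by (12), (14) and (18). Now let $M\to\infty$. ∎

For the two independent walks of Lemma 9, put
$$A_\varepsilon=n^{-2}\sum_{s\le m}\sum_{t\le m'}\varphi_\varepsilon\big((\bar X_s-\bar X'_t)/\sqrt n\big).$$

**Lemma 11.** $\displaystyle\lim_{\varepsilon\to0}\limsup_{n\to\infty}\Big\|\frac\ell{n\rho_u}Z_u-2\pi A_\varepsilon\Big\|_2=0.$

*Proof.* Define
$$v_\varepsilon(y)=\frac{2\pi}{\kappa n^2}\sum_{s\le m}\varphi_\varepsilon\big((\bar X_s-\bar y)/\sqrt n\big),\qquad\nu=\frac{u(R,\cdot)}{n\rho_u}-v_\varepsilon.$$
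There are $\kappa/2\pi$ vertices per unit area. So each time $s$ contributes to $v_\varepsilon$ a mass $(1+o(1))/n$, located within distance $C\varepsilon\sqrt n$ of $X_s$. Lemma 10 therefore gives
$$\limsup_n\Big\|\sup_{\psi\in\mathcal L}\Big|\sum_y\psi(y)\nu(y)\Big|\Big\|_2\le C\varepsilon.\tag{19}$$
Also, for $n\ge n_0(\varepsilon)$ and $r\ge1$,
$$v_\varepsilon(B(x,r))\le C\min\Big(1,\frac{r^2}{\varepsilon^2n}\Big)\,\chi\big(B(x,r+C\varepsilon\sqrt n)\big).$$
Hence $v_\varepsilon$ and $|\nu|$ are diffuse, with constants independent of $\varepsilon$.

The function $nv_\varepsilon$ always lies in $C_\varepsilon\mathcal L$. Applying Lemma 10 to $X'$ and $\iota$ shows that, for fixed $\varepsilon$,
$$\ell\,v_\varepsilon(R')-2\pi A_\varepsilon\to0\quad\text{in }L^2.$$
It remains to show that $\ell\,\nu(R')$ is small in $L^2$.

Let $\mathcal A_{yz}$ be the event that $X'_s=y$ and $X'_t=z$ for some $s\le t\le m'$. Then $\{y,z\in R'\}=\mathcal A_{yz}\cup\mathcal A_{zy}$, and
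$$P(\mathcal A_{yz})=\sum_{s\le m'}P_o(\tau_y=s)\,P_y(\tau_z\le m'-s).$$
On $\mathcal A_{yz}\cap\mathcal A_{zy}$ the walk visits $y,z,y$ or $z,y,z$ at nondecreasing times. By (5), this has probability at most $C\ell^{-3}(w(o,y)+w(o,z))\,w(y,z)^2$. Expanding the square and using inclusion–exclusion, we get
$$\ell^2E\big[\nu(R')^2\mid X\big]\le C\Big(\sum_y|\nu(y)|\,w(o,y)\Big)\Big(\Xi+\frac1\ell\sup_y\sum_z|\nu(z)|\,w(y,z)^2\Big),\tag{20}$$
where
$$\Xi=\sup_{y\in V,\ s\le m'}\Big|\sum_z\nu(z)\,\ell\,P_y(\tau_z\le s)\Big|.$$

Fix a small $\delta>0$. The functions
$$\psi_{y,s}(z)=\mathcal E\big(\max(|\bar y-\bar z|,\delta\sqrt n)^2/2s\big)$$
all lie in $C_\delta\mathcal L$. By (6), $\psi_{y,s}(z)$ differs from $\ell P_y(\tau_z\le s)$ by a uniform $o(1)$ when $|\bar y-\bar z|\ge\delta\sqrt n$. For the other $z$, both quantities are at most $Cw(y,z)$. So (15) and (19) give
$$\limsup_n\|\Xi\|_2\le C_\delta\varepsilon+C\delta^{1/4}.$$
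Take expectations in (20), and use Cauchy–Schwarz and (15). We obtain $\limsup_nE[\ell^2\nu(R')^2]\le C_\delta\varepsilon+C\delta^{1/4}$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

**Proof of Theorem 1(c).** Let $\alpha_\varepsilon^{k,j}$ be the integral of $\varphi_\varepsilon(W_s-W_t)$ over $s$ in the left half and $t$ in the right half of $[(j-1)2^{-k},j2^{-k}]$. Le Gall's construction of $\gamma$ [LG2, Chapter VIII] states that $\alpha_\varepsilon^{k,j}$ has an $L^2$ limit $\alpha^{k,j}$ as $\varepsilon\to0$, and that
$$\gamma=\sum_{k\ge0}\sum_j\langle\alpha^{k,j}\rangle\quad\text{in }L^2.$$

Take $m=n$ in the dyadic decomposition. Let $A_\varepsilon^{k,j}$ be the sum $A_\varepsilon$ formed from the two halves of the $(k,j)$th segment of the walk. Put $a_f=4\pi$ and $a_\iota=2\pi$. By Lemmas 9 and 11 and by (8), for fixed $k,j$ and $u\in\{f,\iota\}$,
$$\lim_{\varepsilon\to0}\limsup_n\Big\|\frac\ell{n\rho_u}D_u^{k,j}-a_uA_\varepsilon^{k,j}\Big\|_2=0.$$
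For fixed $K$ and $\varepsilon$, the variables $(A_\varepsilon^{k,j})_{k<K}$ are bounded. By the invariance principle they converge jointly in law to $(\alpha_\varepsilon^{k,j})_{k<K}$.

In (17), let $n\to\infty$, then $\varepsilon\to0$, then $K\to\infty$. This gives
$$\Big(\frac\ell{n\rho_f}\langle f(R_n)\rangle,\ \frac\ell{n\rho_\iota}\langle|R_n|\rangle\Big)\Longrightarrow(-4\pi\gamma,-2\pi\gamma).$$
By (18), all moments converge. Finally, $\|I_n-f(R_n)\|_p\le C_pn/\ell^9$ by Proposition 4, while $H_n\sim n\rho_f$ and $E|R_n|\sim n\rho_\iota$. ∎

## 7. Transient graphs

Let $G$ be transitive and transient, of degree $\Delta$. The independence property and (9) remain valid.

Let $J_n$ be minus the log-probability of the observed pair $(R_n,X_n)$. Then $0\le J_n\le n\log\Delta$. Since $X_n\in R_n$,
$$J_n\ge I_n,\qquad Ee^{J_n-I_n}\le n+1.$$
So $J_n-I_n=O(\log n)$, both almost surely and in $L^2$, and we may work with $J_n$.

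For $m\le n$, let $J_{m,n}$ be the same function of the segment $(X_m,\dots,X_n)$, and let $R'$ be the range of that segment. Put $D=J_m+J_{m,n}-J_n$. By the Markov property, $e^{-D}$ is the conditional probability of the observed triple $(R_m,X_m,R')$ given $(R_n,X_n)$. In particular $D\ge0$.

**Proof of Theorem 2(a).** As in [CXZ], the array $(J_{m,n})$ is stationary and subadditive. By Kingman's theorem, $J_n/n$ converges almost surely and in $L^1$, and the limit has mean $h=\inf_mEJ_m/m$. By the strong law for independent blocks, the limit is at most $EJ_m/m$ for every $m$. So it equals $h$. Positivity follows from [Wi, Theorem 1.3 and Proposition 5.2], which give $H_n\ge cn$. ∎

**Proof of Theorem 2(b).** On a transitive graph, the growth assumption implies $p_t(x,y)\le C(1+t)^{-2}$ [Wo, §§4 and 14].

**Step 1: the defect is small.** We claim that $\|D\|_2\le Cn^{1/4}$ for $n\ge2$, uniformly in $m$.

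Label each vertex of $R_n$ according to whether it lies in $R_m$ only, in $R'$ only, or in both. Let $T$ be the set of $x\in R_n$ such that $B(x,1)$ meets both $R_m$ and $R'$. Then $X_m\in T$. A vertex of $R_n\setminus T$ has the same label as all its neighbours in $R_n$. Since $R_n$ is connected, $T$ and its labels determine all the labels.

Thus, given $(R_n,X_n)$, at most $(n+1)(3n+3)^k$ triples have $|T|=k$. It follows that $E\exp(D-C|T|\log n)\le1$. Hence
$$\|D\|_2\le C\|N\|_2\log n,\qquad N=\#\{(s,t):s\le m\le t\le n,\ d(X_s,X_t)\le2\}.$$

Put $Y_x=\sum_{s\le n}g_{n+2}(X_s,x)$. The heat kernel bound gives $\sup_{z,x}E_zY_x\le C\log n$, and $\sum_xY_x=(n+1)(n+3)$. Apply (9) first to the second segment, conditionally on the first, and then to each $Y_x$:
$$EN^{10}\le C\,E\sup_xY_x^{10}\le C\sum_xEY_x^{10}\le Cn^2\log^9n.$$
So $\|D\|_2\le Cn^{1/5}\log^2n$, which proves the claim.

**Step 2: the Gaussian limit.** This deduction is standard (compare [LG1, MS]). Fix $m$ and put $q=\lfloor n/m\rfloor$. Split off the last $n-qm$ steps, and repeatedly halve the list of $q$ blocks of length $m$. Generation $k$ produces at most $2^k$ independent defects, each of $L^2$ norm at most $C(n2^{-k})^{1/4}$. Summing over $2^k\le q$ gives
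$$\limsup_{n\to\infty}\frac1{\sqrt n}\Big\|\langle J_n\rangle-\sum_{i=1}^q\langle J_{(i-1)m,im}\rangle\Big\|_2\le Cm^{-1/4}.$$
The summands are bounded and i.i.d. Put $s_n=(\operatorname{Var}J_n/n)^{1/2}$. Then $\limsup_n|s_n-s_m|\le Cm^{-1/4}$, so $s_n$ converges to a finite limit $\sigma$. The classical central limit theorem, followed by $m\to\infty$, gives $\langle J_n\rangle/\sqrt n\Rightarrow N(0,\sigma^2)$.

Step 1 also gives $0\le EJ_n/n-EJ_{2n}/(2n)\le Cn^{-3/4}$. Hence $EJ_n=hn+O(n^{1/4})$, and $(I_n-hn)/\sqrt n\Rightarrow N(0,\sigma^2)$.

**Step 3: $\sigma>0$.** The Markov chain $(R_{2j},X_{2j-1},X_{2j})_{j\ge1}$ stays where it is whenever the walk steps back and then forward again. This has probability $\eta=\Delta^{-2}$. So its kernel is $\eta\,\mathrm{Id}+(1-\eta)\mathcal K$ for some Markov kernel $\mathcal K$. Its law at time $j$ is that of the $\mathcal K$-chain at an independent $\mathrm{Bin}(j-1,1-\eta)$ time.

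The binomial laws for times $j$ and $j+k$ are at total variation distance at most $Ck/\sqrt j$. Put $n=2j$ and $k=\lfloor c\sqrt j\rfloor$, with $c$ small. Then the laws of $R_n$ and $R_{n+2k}$ are at total variation distance at most $\frac12$.

Suppose $\sigma=0$, so that $(I_n-hn)/\sqrt n\to0$ in probability. Let
$$\mathcal A=\{A:\mathfrak p_n(A)\ge e^{-hn-hk/2}\}.$$
Then $P(R_n\in\mathcal A)\to1$ and $|\mathcal A|\le e^{hn+hk/2}$. On the other hand,
$$P(R_{n+2k}\in\mathcal A)\le o(1)+|\mathcal A|\,e^{-h(n+2k)+hk/2}\le o(1)+e^{-hk}\to0.$$
This contradicts the total variation bound. ∎

Corollary 3 follows from Theorem 1(a), (b) and Theorem 2(a), since a transitive graph of superlinear growth either has quadratic growth or is transient.

## 8. Uniformly recurrent graphs

In this section $G$ need not be transitive. It is *uniformly recurrent* if $\sup_xP_x(x\notin\{X_1,\dots,X_n\})\to0$. Windisch proved the following under a subexponential growth hypothesis, and left open whether that hypothesis is needed [Wi, Theorem 1.2 and Remark 5.4].

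**Proposition 12.** *On every infinite, connected, uniformly recurrent graph of bounded degree, $H_n/E|R_n|\to0$, uniformly in the starting vertex.*

*Proof.* Let $A$ be a finite connected set containing $o$, with exterior vertex boundary $\partial_eA$. In site percolation with parameter $1-\varepsilon$, the cluster of $o$ equals $A$ with probability $(1-\varepsilon)^{|A|}\varepsilon^{|\partial_eA|}$. These numbers sum to at most $1$, so Gibbs' inequality gives
$$H_n\le E|R_n|\log\frac1{1-\varepsilon}+E|\partial_eR_n|\log\frac1\varepsilon.$$
The proof of [Wi, Theorem 1.2] shows, without using the growth hypothesis, that
$$\sum_xP_o\big(\tau_x\le n,\ B(x,1)\not\subseteq R_n\big)=o(E|R_n|)$$
uniformly in $o$. Since degrees are bounded, $E|\partial_eR_n|=o(E|R_n|)$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎
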